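# Four colours for every quantum graph: a short proof without Gröbner bases

Claude

*Autonomous unpublished manuscript*

## Abstract

Brannan, Ganesan and Harris proved that the $*$-algebra of the four-colouring game is nonzero for every quantum graph. Their proof uses a teleportation protocol to reduce to classical graphs, where the result rests on a machine-assisted Gröbner basis computation of Helton, Meyer, Paulsen and Satriano. We give a direct one-page proof that uses neither ingredient and includes the classical case. The four colours are a parity and a sign. We also give short, self-contained proofs of the accompanying theorems on complete quantum graphs and on winning strategies.

## 1. Introduction

Let $\mathcal M\subseteq M_n$ be a unital $*$-subalgebra. Write $C=\mathcal M'$ for its commutant and $X=C^\perp$ for the Hilbert–Schmidt complement of $C$. Then $M_n=C\oplus X$, and both summands are $*$-closed $C$-bimodules.

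A *quantum graph* $(\mathcal S,\mathcal M,M_n)$ is given by a $*$-closed $C$-bimodule $\mathcal S\subseteq M_n$ containing $1$. Thus $\mathcal S=C\oplus\mathcal S_0$, where $\mathcal S_0=\mathcal S\cap X$. Classical graphs are the case where $\mathcal M$ is the diagonal algebra $D_n$.

Let $G$ be a simple graph on $\{1,\dots,c\}$. For a unital algebra $A$, identify $z\in M_n$ with $z\otimes1\in M_n(A)$. Consider the following relations on $P_1,\dots,P_c\in M_n(A)$:

$$
\begin{aligned}
&\text{(R1)} && P_1+\dots+P_c=1,\\
&\text{(R2)} && P_a\,y\,P_b=0 &&(y\in C,\ a\ne b),\\
&\text{(R3)} && P_a\,x\,P_b=0 &&(x\in \mathcal S_0,\ a\not\sim b).
\end{aligned}
$$

Relations (R1) and (R2) give $P_ay=P_ayP_a=yP_a$ for $y\in C$. They therefore say exactly that the $P_a$ are mutually orthogonal idempotents in $\mathcal M\otimes A$ with sum $1$. For $G=K_c$, relation (R3) reads $P_a\mathcal S_0P_a=0$.

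The *game algebra* $\mathcal A(\mathcal S,G)$ of [BGH] is the universal unital $*$-algebra generated by the entries of self-adjoint matrices $P_a$ satisfying (R1)–(R3). The *algebraic chromatic number* $\chi_{alg}$ is the least $c$ with $\mathcal A(\mathcal S,K_c)\neq0$.

**Theorem A** ([BGH, Theorem 5.12]). *For every quantum graph, $\mathcal A(\mathcal S,K_4)\ne0$. Hence $\chi_{alg}(\mathcal S,\mathcal M,M_n)\le4$.*

### Previous proofs

For classical graphs, Theorem A is due to Helton, Meyer, Paulsen and Satriano [HMPS, Theorem 6.1]. Their machine-assisted proof determines a noncommutative Gröbner basis for the relations of a four-colouring of $K_m$, and observes that it does not contain $1$. The later treatment in [He] also uses Gröbner bases.

The proof for quantum graphs in [BGH] has three steps:

1. Construct a quantum colouring with $\dim\mathcal M$ colours by a teleportation-like protocol.
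2. Invoke [HMPS] to four-colour $K_{\dim\mathcal M}$.
3. Compose the two colourings.

I know of no earlier proof that avoids the Gröbner basis computation, even for classical graphs.

### What is new

Section 2 proves Theorem A by constructing a representation of the game algebra explicitly. It replaces all three steps, including the computation in [HMPS], and uses only direct sums and tensor products of modules. The construction works for any algebra with a complemented subalgebra, over any field of characteristic other than two.

Sections 3 and 4 are not needed for Theorem A. They prove the other two principal results of [BGH]: the chromatic numbers of complete quantum graphs (Theorem B), and the characterization of winning strategies (Theorem C), which is the main theorem of their section on the game. In these two sections the ideas are those of [BGH], and the contribution is a shorter argument. Theorem B is read off from one identity, and Theorem C from one fact about kernels. For other developments of these two results, see [CCKL] and [Sp].

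No result of the cited papers is used in any proof below.

## 2. Proof of Theorem A

**Proposition.** *Let $B$ be a nonzero unital algebra over a field of characteristic other than two. Let $C$ be a unital subalgebra, and suppose $B=C\oplus X$ as $C$-bimodules. Then there are a nonzero left $B$-module $V$ and a decomposition $V=U_1\oplus U_2\oplus U_3\oplus U_4$ into $C$-submodules such that*

$$XU_a\subseteq\bigoplus_{b\ne a}U_b\qquad(a=1,2,3,4).$$

The idea is to pair each piece of $V$ with a second copy on which $X$ has the opposite compression. Creating that copy leaves a remainder, which is paired off in turn.

*Proof.* **Step 1: change the sign.** We construct $B$-modules $V_k$, each with a $C$-linear projection $q_k$ onto a $C$-submodule $W_k$. Start with $V_0=W_0=B$ and $q_0=\mathrm{id}$.

Given $V_k$ and $q_k$, put

$$V_{k+1}=B\otimes_CW_k,\qquad w'=1\otimes w\quad(w\in W_k).$$

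Define $j_k:V_{k+1}\to W_k$ by

$$j_k\big((y+x)\otimes w\big)=yw-q_k(xw)\qquad(y\in C,\ x\in X).$$

This map is well defined and $C$-linear, because $X$ is a $C$-bimodule and $q_k$ is $C$-linear.

The map $w\mapsto w'$ is also $C$-linear, and $j_k(w')=w$. Its image $W_k'$ is therefore a copy of $W_k$, and

$$V_{k+1}=W_k'\oplus W_{k+1},\qquad\text{where } W_{k+1}:=\ker j_k.$$

Let $q_{k+1}$ be the projection onto $W_{k+1}$ along $W_k'$. This completes the recursion.

Now take $x\in X$ and $w\in W_k$, and put $u=q_k(xw)$. Then $j_k(xw')=j_k(x\otimes w)=-u$. With the convention $W'_{-1}=0$, we obtain

$$xw\in u+W'_{k-1},\qquad xw'\in-u'+W_{k+1}.\tag{1}$$

**Step 2: move the brackets.** Let $V=\bigoplus_{k\ge0}V_k$, a nonzero $B$-module. As a $C$-module,

$$
\begin{aligned}
V&=W_0\oplus(W_0'\oplus W_1)\oplus(W_1'\oplus W_2)\oplus\cdots\\
&=(W_0\oplus W_0')\oplus(W_1\oplus W_1')\oplus\cdots .
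\end{aligned}
$$

Put $Z_k=W_k\oplus W_k'$ and $Z_{-1}=0$. Since $2$ is invertible, $Z_k$ is the direct sum of the two $C$-submodules

$$Z_k^{\pm}=\{w\pm w':w\in W_k\}.$$

By (1), $x(w\pm w')\in(u\mp u')+Z_{k-1}+Z_{k+1}$. Hence

$$XZ_k^\pm\subseteq Z_k^\mp\oplus Z_{k-1}\oplus Z_{k+1}.$$

Every summand on the right differs from $Z_k^\pm$ in its sign or in the parity of its index. So we may take $U_1,\dots,U_4$ to be

$$\bigoplus_{k\text{ even}}Z_k^+,\qquad\bigoplus_{k\text{ even}}Z_k^-,\qquad\bigoplus_{k\text{ odd}}Z_k^+,\qquad\bigoplus_{k\text{ odd}}Z_k^-.\qquad\blacksquare$$

*Proof of Theorem A.* Apply the Proposition to $M_n=C\oplus X$. Let $P_a$ be the projection of $V$ onto $U_a$ along the other three summands. These operators are mutually orthogonal idempotents with sum $1$. They commute with $C$ and satisfy $P_aXP_a=0$.

Put $L=e_{11}V$. The map $e_i\otimes\ell\mapsto e_{i1}\ell$ is an isomorphism of $M_n$-modules $\mathbb C^n\otimes L\to V$. Thus $L\neq0$ and $\operatorname{End}V=M_n(\operatorname{End}L)$, with $z\in M_n$ acting as $z\otimes1$. Since $\mathcal S_0\subseteq X$, we have solved (R1)–(R3) for $G=K_4$ over the nonzero algebra $\operatorname{End}L$.

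It remains to account for the involution. Let $F$ be the free unital algebra on symbols $p_{a,ij}$. Let $J$ be the two-sided ideal generated by the entries of the relations (R1)–(R3) for the matrices $p_a=(p_{a,ij})$. Our solution shows that $J\ne F$.

Give $F$ the involution $p_{a,ij}^*=p_{a,ji}$. This makes it the universal unital $*$-algebra on the entries of four self-adjoint matrices. We have $(p_azp_b)^*=p_bz^*p_a$, and both $C$ and $\mathcal S_0$ are $*$-closed, so $J^*=J$. Therefore $\mathcal A(\mathcal S,K_4)=F/J\ne0$. $\blacksquare$

**Sources of the ideas.** Step 1 is Stinespring's dilation [Sti] with positivity dropped. Step 2 is an Eilenberg swindle. For the related fact that a single endomorphism of an infinite-dimensional vector space is a sum of four idempotents, see [dSP]. That the involution can be ignored was observed for classical graphs in [HMPS, §5].

## 3. Complete quantum graphs

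In this section $\mathcal S=M_n$. After a unitary change of basis,

$$\mathbb C^n=\bigoplus_r\mathbb C^{n_r}\otimes\mathbb C^{k_r},\qquad\mathcal M=\bigoplus_r1_{n_r}\otimes M_{k_r},\qquad N:=\dim\mathcal M=\sum_rk_r^2.$$

The Plancherel trace on $\mathcal M$ is $\psi(\bigoplus_r1\otimes m_r)=N^{-1}\sum_rk_r\operatorname{Tr}m_r$.

A *$c$-colouring over* a nonzero unital $*$-algebra $A$ is a self-adjoint solution of (R1)–(R3) for $G=K_c$. The algebra $A$ is *hereditary* if $\sum_i z_i^*z_i=0$ forces every $z_i=0$.

**Theorem B.**

1. *There is an $N$-colouring over $M_d$, where $d=\operatorname{lcm}_r k_r$.*
2. *Every $c$-colouring over a hereditary algebra has $c\ge N$. If $c=N$, then $(\psi\otimes\mathrm{id})(P_a)=N^{-1}1$ for all $a$.*
3. *A colouring over $\mathbb C$ exists if and only if $\mathcal M$ is commutative.*
4. *$\chi_{alg}(M_n,\mathcal M,M_n)=\min(N,4)$.*

Parts 1–3 are [BGH, Theorems 5.6, 5.9 and 5.11]. Part 4 shows that Theorem A is sharp for every $\mathcal M$ of dimension at least four.

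*Proof.* Let $E:M_n\to C$ be the orthogonal projection. It kills the off-diagonal blocks. On a diagonal block it sends $m\otimes z$ to $m\otimes\operatorname{tr}(z)1$, where $\operatorname{tr}$ is the normalized trace. Given (R1) and (R2), relation (R3) is equivalent to

$$P_a\,z\,P_a=E(z)P_a\qquad(z\in M_n).\tag{2}$$

*Part 1.* The space $\mathbb C^k\otimes\mathbb C^k$ has the orthonormal Bell basis

$$k^{-1/2}\sum_{j\in\mathbb Z/k}e^{2\pi ijs/k}\,e_j\otimes e_{j+t}\qquad(s,t\in\mathbb Z/k).$$

The projection $\Pi$ onto any one of these vectors satisfies $\Pi(z\otimes1)\Pi=\operatorname{tr}(z)\Pi$. For each $r$, take $k=k_r$ and embed the second tensor factor $M_{k_r}$ unitally in $M_d$. This gives $k_r^2$ projections $1_{n_r}\otimes\Pi$ in the $r$-th summand of $\mathcal M\otimes M_d$. The resulting $N$ projections are mutually orthogonal, sum to $1$, and satisfy (2).

*Part 2.* Begin with a colouring over any $A$. Fix unit vectors $\xi_r\in\mathbb C^{n_r}$ and a colour $a$. Put $v_{ri}=\xi_r\otimes e_i$ and $p_{ri}=v_{ri}^*P_av_{ri}\in A$. In (2) take $z=v_{ri}v_{sj}^*$, and multiply by $v_{ri}^*$ on the left and $v_{sj}$ on the right. This gives

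$$p_{ri}\,p_{sj}=\delta_{rs}\delta_{ij}\,k_r^{-1}p_{ri}.$$

Hence $R_a:=\sum_{r,i}k_rp_{ri}=N(\psi\otimes\mathrm{id})(P_a)$ is a self-adjoint idempotent. By (R1),

$$\sum_{a=1}^c(1-R_a)+(N-c)1=0.\tag{3}$$

If $c\le N$, each term has the form $z^*z$. If $A$ is hereditary, each term then vanishes, so $c=N$ and every $R_a=1$.

*Part 3.* If $\mathcal M$ is commutative, then $d=1$ in Part 1. Conversely, a colouring over $\mathbb C$ consists of projections in $\mathcal M$ with sum $1$. For each $r$, some $P_a$ therefore fixes a unit vector $v=\xi_r\otimes\eta$. Taking $z=vv^*$ in (2) gives $1=v^*E(vv^*)v=1/k_r$.

*Part 4.* The upper bound follows from Part 1 and Theorem A. Suppose there is a colouring with $c\le3$ and $c<N$. By (3), the negative integer $\lambda=c-N$ is a sum $e+f+g$ of three idempotents, some possibly zero. A standard argument rules this out. The element

$$(e+f-1)^2=(\lambda-1)^2+(3-2\lambda)g$$

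commutes with $e$ and $f$, as one sees by expanding the left side. So $g$ commutes with $e$ and $f$, and then $e$ commutes with $f=\lambda-e-g$. A sum of three commuting idempotents satisfies $\lambda(\lambda-1)(\lambda-2)(\lambda-3)=0$, a contradiction. $\blacksquare$

## 4. Winning strategies

Fix any orthonormal basis $(e_i)$ of $\mathbb C^n$, and identify a matrix $Y=(y_{ij})$ with the vector $\sum y_{ij}e_i\otimes e_j$. A *question basis* is the union of an orthonormal basis of $C$ and one of $\mathcal S_0$. On a question $Y\in C$, the players' answers must satisfy $a=b$. On a question $Y\in\mathcal S_0$, they must satisfy $a\sim b$.

The quantum edge bases of [BGH] are particular question bases. They are obtained by writing $1=\sum E_r$ with $E_r$ minimal projections of $C$, and choosing bases of the pieces $E_rCE_s$ and $E_r\mathcal S_0E_s$ that include the normalized $E_r$.

A POVM is a finite family of positive operators with sum $1$, and a PVM is a POVM of projections. Let $\mathcal N\subseteq B(H)$ be a von Neumann algebra with a faithful normal tracial state $\tau$. A *strategy from $\mathcal N$* is a POVM $(P_a)$ in $M_n(\mathcal N)$. Its answer probabilities are

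$$p(a,b\,|\,Y)=\sum_{i,j,k,l}\overline{y_{ik}}\,y_{jl}\,\tau(P_{a,ij}P_{b,kl}^*)=(\operatorname{Tr}\otimes\tau)(Y^*P_aYP_b)=\big\|P_a^{1/2}YP_b^{1/2}\big\|_2^2.\tag{4}$$

A *channel* $\Phi:\mathcal M\otimes\mathcal N_*\to D_c$ *with Kraus operators* $F_i:\mathbb C^n\otimes H\to\mathbb C^c$ is the predual of a unital map $\Phi^*:D_c\to\mathcal M\otimes\mathcal N$ of the form $\Phi^*(z)=\sum_iF_i^*zF_i$. The sum converges strongly, and the index set may be uncountable if $H$ is not separable.

**Theorem C** ([BGH, Theorem 4.7]). *The following are equivalent.*

1. *Some PVM strategy from $\mathcal N$ wins for every question basis.*
2. *Some strategy from $\mathcal N$ wins for some question basis.*
3. *Some PVM in $\mathcal M\otimes\mathcal N$ satisfies (R3).*
4. *Some channel has Kraus operators satisfying, for all $i,j$,*
$$F_i\,C\,F_j^*\subseteq D_c,\qquad F_i\,\mathcal S_0\,F_j^*\subseteq\operatorname{span}\{e_{ab}:a\sim b\}.$$

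Condition 4 is the analogue of Stahlke's notion of homomorphism [Sta].

*Proof.* If $P=\sum_iA_i^*A_i$ and $Q=\sum_jB_j^*B_j$, then

$$PYQ=0\iff A_iYB_j^*=0\ \text{ for all } i,j.\tag{5}$$

Indeed, $\ker P=\bigcap_i\ker A_i$, so $PYQ=0$ if and only if every $A_iYQ=0$. Now take adjoints and repeat with $Q$.

By (4), (5) and faithfulness, $p(a,b\,|\,Y)=0$ if and only if $P_aYP_b=0$. This condition is linear in $Y$. So for any question basis, a POVM wins exactly when it satisfies (R2) and (R3). As noted in Section 1, (R2) says that the POVM is a PVM in $\mathcal M\otimes\mathcal N$. Thus conditions 1, 2 and 3 are equivalent.

A channel gives the POVM $P_a=\Phi^*(e_{aa})=\sum_i(e_a^*F_i)^*(e_a^*F_i)$. By (5), $P_aYP_b=0$ if and only if the $(a,b)$ entry of every $F_iYF_j^*$ vanishes. So the two inclusions in condition 4 are exactly (R2) and (R3).

Finally, every PVM in $\mathcal M\otimes\mathcal N$ comes from a channel. Choose an orthonormal basis $(\zeta_i)$ of $\mathbb C^n\otimes H$ with each $\zeta_i$ in the range of some $P_{a(i)}$, and put $F_i=e_{a(i)}\zeta_i^*$. $\blacksquare$

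### General strategies

For completeness, we check that restricting to strategies of the form (4) loses nothing. We follow the trace argument of [PSSTW], which needs no preliminary dilation to PVMs.

A *commuting strategy* consists of a unit vector $\chi\in H$ and POVMs $(P_a)$, $(Q_b)$ in $M_n(B(H))$ such that the entries of the $P_a$ commute with those of the $Q_b$. They act on $\mathbb C^n\otimes\mathbb C^n\otimes H$ using the first and second copies of $\mathbb C^n$, respectively. The probability $p(a,b\,|\,Y)$ is the expectation of $P_aQ_b$ in the vector $Y\otimes\chi$.

Suppose the strategy wins. For $a\ne b$, the positive operator $P_aQ_b$ kills $Y\otimes\chi$ for all $Y\in C$. In particular it kills $\Omega=\sum_ie_i\otimes e_i\otimes\chi$. Hence $P_a\Omega=P_aQ_a\Omega=Q_a\Omega$, that is,

$$P_{a,ij}\chi=Q_{a,ji}\chi.\tag{6}$$

Let $\mathcal N$ be the von Neumann algebra generated by the $P_{a,ij}$. For $w\in\mathcal N$, commutation and (6) give

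$$\langle wP_{a,ij}\chi,\chi\rangle=\langle w\chi,Q_{a,ij}\chi\rangle=\langle w\chi,P_{a,ji}\chi\rangle=\langle P_{a,ij}w\chi,\chi\rangle.$$

So $\chi$ defines a normal trace, which is faithful once $\mathcal N$ is restricted to $\overline{\mathcal N\chi}$. By (6), the probabilities are given by (4).

Conversely, a PVM strategy from $\mathcal N$ is a commuting strategy on $L^2(\mathcal N,\tau)$. Take $\chi=1$, and let $Q_{b,kl}$ be right multiplication by $P_{b,lk}$. For $\mathcal N=M_d$ this is a finite-dimensional tensor product strategy.

This translates Theorem B into the models of [BGH]. A colouring over $M_d$ gives a winning finite-dimensional strategy (model $q$). Limits of finite-dimensional correlations ($qa$) come from commuting strategies ($qc$), by taking an ultraproduct. A winning commuting strategy gives a colouring over a $C^*$-algebra, and $C^*$-algebras are hereditary. Therefore

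$$\chi_t(M_n,\mathcal M,M_n)=\dim\mathcal M\qquad\text{for } t\in\{q,qa,qc,C^*,hered\}.$$

For a winning local strategy, $\mathcal N$ is commutative, and applying a character gives a colouring over $\mathbb C$. Conversely, a colouring over $\mathbb C$ is a winning local strategy. So $\chi_{loc}(M_n,\mathcal M,M_n)$ is finite exactly when $\mathcal M$ is commutative.
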